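\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\nt}{\notag}
\newcommand{\ep}{\epsilon}
\newcommand{\vev}[1]{\left\langle #1 \right\rangle}
\newcommand{\vvev}[1]{\vev{\kern-0.25em\vev{#1}\kern-0.25em}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}

\allowdisplaybreaks

\begin{document}

\title{The Exact Mixing Coefficients at the Gaussian Fixed-Point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine, to all orders, how the multiple products of $\phi^2$,
  $\phi^4$, and the number operator mix under scaling at the Gaussian
  fixed-point in $D=4$ dimensions.  Beyond the mixing of two
  operators, exactly four numbers are independent of the definition of
  the products.  One is the two-loop coefficient of the beta function.
  We compute the other three, the last of which requires five-loop
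  vacuum graphs with a space dependent coupling.  We show that the
  products can be defined so that every mixing coefficient of four or
  more operators vanishes.  The renormalization group equations of the
  sources are then cubic, and we solve them by quadratures.
\end{abstract}

\maketitle

\section{Introduction}

The theories near a fixed-point of the renormalization group (RG) are
encoded in the products of its relevant and marginal operators.
\cite{Wilson,Cardy} When $n$ of these operators approach one another,
their product may develop a logarithm multiplying a single operator.
Each $n$ thus brings a new set of mixing coefficients.  It is natural
to ask how many independent numbers this infinite list contains, and
what they are.

For the Gaussian fixed-point in $D=4$, Sonoda has formulated the
problem in the exact renormalization group (ERG) formalism.
\cite{Sonoda} (See also \cite{PS}.)  He coupled sources to the
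operators $\Op_2,\Op_4,\N$, and showed that the mixing coefficients
are the Taylor coefficients of the RG equations of the sources.  He
computed all of them for $n=2$, and several for $n=3$.  In Appendix E
of \cite{Sonoda} he also stated that the equations for the coupling
and the squared mass can be truncated by a change of parameters.  A
simple equation for the source of the identity operator was
anticipated there, but not found.

Two other lines of work are close to ours.  For constant parameters,
't~Hooft has shown that the beta function can be made two-loop exact
\cite{tHooft77}, and Bochicchio and Becchetti have reduced linear
operator mixing by the Poincar\'e-Dulac method \cite{Boch,BB}.  The
scheme invariants of the multi-scalar beta function have been studied
in \cite{JP}.  For space dependent parameters, Jack and Osborn have
developed the local RG \cite{JO90,Osborn} (see also \cite{Baume}), and
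have computed the vacuum counterterms of the $\phi^4$ theory to four
loops (Appendix D of \cite{JO13}).  Recently Reehorst has used the
three-loop self-energy with local couplings, and two-point integrals
up to five loops, to test his all-orders derivation of gradient flow.
\cite{Reehorst} Two-point functions, however, do not see the term
quartic in the gradient of the coupling.  This term was introduced in
\cite{Osborn}, and is discussed for exactly marginal couplings in
\cite{ST}.  It turns out to carry the last invariant of the mixing.

In this paper we obtain the mixing coefficients for all $n$.  Let
$\lambda(x)$, $m^2(x)$, $z(x)$, and $g(x)/(4\pi)^2$ be the sources of
$\Op_4$, $\Op_2$, $\N$, and the identity.  We write
\begin{equation}
  a\equiv\frac{\lambda}{(4\pi)^2},\quad M\equiv m^2,\quad
  X\equiv\partial^2a,\quad Y\equiv\partial_\mu a\,\partial_\mu a\,,
\end{equation}
and denote by $\B$ the anomalous change of the sources toward short
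distances.  We show that the multiple products can be defined so that,
with no further corrections,
\begin{subequations}\label{main}
\begin{align}
  \B a&=3a^2-\frac{17}{3}a^3,\qquad \B z=\frac{1}{12}a^2,\qquad
  \B M=aM-\frac16Y\,,\label{main-a}\\
  \B g&=\frac12M^2+\frac{1}{288}X^2+c_1MY+c_2XY
  -\frac{15}{17}c_3\,X\,(aX+Y)\,,\label{main-g}
\end{align}
\end{subequations}
where
\begin{equation}
  c_1=\frac{247}{2772},\qquad c_2=\frac{5}{224},\qquad
  c_3=\frac{25}{1008}\zeta(3)-\frac{2833463}{24463296}\simeq-0.0860\,.
  \label{values}
\end{equation}
Eqs.~(\ref{main}) fix all the products up to the choice of a single
renormalization scale.  The four numbers $-17/3,c_1,c_2,c_3$ are a
complete set of invariants for the mixing of three or more operators.
In particular, the degree of (\ref{main}) cannot be lowered.

The plan of the paper is the following.  In Sec.~\ref{sec-W} we recall
the generating functional of the products, and identify its ambiguity.
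In Sec.~\ref{sec-reduction} we derive the form of (\ref{main}), and in
Sec.~\ref{sec-values} the values (\ref{values}).  In
Sec.~\ref{sec-logs} we sum the short-distance logarithms.  In
Sec.~\ref{sec-other} we show that a finite number of mixing
coefficients suffice for a wider class of fixed-points.  We conclude
in Sec.~\ref{sec-conclusions}.  The necessary graphs are listed in
Appendix \ref{app-list}, computed in Appendices \ref{app-polygon} and
\ref{app-moment}, and checked in Appendix \ref{app-checks}.

We work in flat Euclidean space, with $\int_p\equiv\int
d^Dp/(2\pi)^D$.  All functionals are formal power series in the
sources.  The \emph{degree} of a term is the number of sources in it:
$a,M,X$ have degree one, and $Y$ has degree two.

\section{Generating functional of the multiple products\label{sec-W}}

Let $K(p)$ be a smooth, rapidly decreasing cutoff function with
$K(0)=1$.  With $h(p)\equiv(1-K(p))/p^2$ and $v_2\equiv-\frac12\int_p
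K(p)/p^2$, the three operators of \cite{Sonoda} are
\begin{equation}
  \Op_2=\frac{\phi^2}{2}+v_2,\quad
  \Op_4=\frac{\phi^4}{4!}+v_2\frac{\phi^2}{2}+\frac{v_2^2}{2},\quad
  \N=-\phi\,\partial^2\phi-\int_pK(p)\,.
\end{equation}
We keep these fixed throughout.  Their products are generated by
$e^W$, where the part of $W$ of degree one is
\begin{equation}
  W_1=-\int d^4x\left(\lambda\Op_4+M\Op_2-z\N+\frac{g}{(4\pi)^2}\right).
\end{equation}
The terms of higher degree are independent of $g$, Euclidean
invariant, and even polynomials in $\phi$.  They are also local: apart
from one delta function, their kernels are smooth in the momenta.  The
dependence on $z$ is prescribed as in \cite{Sonoda}, so that each
field $\phi(x)$ in the cutoff independent correlation functions
$\vvev{e^W\phi\cdots\phi}$ is multiplied by $e^{z(x)}$.

The ERG equation of \cite{Sonoda} reads, in coordinate space,
\begin{equation}
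  \left(\mathcal S-\B-\mathcal D\right)e^W=0\,,\label{ERG}
\end{equation}
where
\begin{align}
  \mathcal S&\equiv\sum_J\int d^4x\,(x\cdot\partial+y_J)J(x)\,
  \frac{\delta}{\delta J(x)},\qquad (y_a,y_z,y_M,y_g)=(0,0,2,4)\,,\\
  \mathcal D&\equiv\int_p\left[(p\cdot\partial_p+3)\phi(p)\cdot
  \frac{\delta}{\delta\phi(p)}+(p\cdot\partial_p+2)h(p)\cdot\frac12
  \frac{\delta^2}{\delta\phi(p)\delta\phi(-p)}\right].
\end{align}
The mixing coefficients are collected in the local vector field $\B$
on the sources.  (Our beta functions point toward the UV, opposite to
those of \cite{Sonoda}.)  The scale dimensions allow only
\begin{equation}
  \B a=\beta(a),\quad\B z=\gamma(a),\quad
  \B M=\gamma_m(a)M+\delta_1(a)X+\delta_2(a)Y,\quad \B g=\chi\,.
  \label{general}
\end{equation}
By the chain rule, we also have
\begin{equation}
  \B X=\beta'X+\beta''Y,\qquad\B Y=2\beta'Y\,.\label{chain}
\end{equation}

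Since only the integral of $g$ matters, $\chi$ is defined modulo total
derivatives.  Integration by parts brings any scalar of dimension four
to a quadratic form in $M,X,Y$ with $a$-dependent coefficients.  This
form is unique.  Indeed, suppose it is a total derivative.  Variation
with respect to $M$ shows that it is free of $M$.  In its variation
with respect to $a$, the terms $(\partial^2)^2a$,
$(\partial_\mu\partial_\nu a)^2$, and $\partial_\mu a\,\partial_\nu
a\,\partial_\mu\partial_\nu a$ then show in turn that the coefficients
of $X^2$, $XY$, and $Y^2$ vanish.

We denote by $L$ the part of $\B$ that raises the degree by one.  It
is given by the products of two operators computed in \cite{Sonoda}:
\begin{align}
  &La=3a^2,\quad Lz=\frac{a^2}{12},\quad LM=aM-\frac Y6,\quad
  Lg=\frac{M^2}{2}+\frac{X^2}{288}\,,\nt\\
  &LX=6(aX+Y),\quad LY=12aY\,.\label{L}
\end{align}

\subsection{Change of parameters}

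The general local change of parameters that preserves $W_1$ is
\begin{subequations}\label{change}
\begin{align}
  \bar a&=A(a)=a+A_2a^2+A_3a^3+\cdots,\qquad\bar z=z+C(a)\,,\\
  \bar M&=Z(a)M+U(a)X+V(a)Y,\qquad\bar g=g+F(a;M,X,Y)\,,
\end{align}
\end{subequations}
where $C=\mathrm O(a^2)$, $Z(0)=1$, $U(0)=0$, and $F$ is a quadratic
form in $M,X,Y$.  If $\bar W$ solves (\ref{ERG}) with $\bar\B$, then
$W[J]\equiv\bar W[\bar J(J)]$ solves it with the same vector field
expressed in the new parameters.

Conversely, any two solutions are related in this way.  This is the
ERG version of a standard theorem on renormalization schemes
\cite{BDF}.  To show it, suppose that the two $W$'s and the two $\B$'s
agree below degree $n$.  At degree $n$, and at $z=0$, their
differences satisfy
\begin{equation}
  (\mathcal S-\mathcal D)\,\Delta W=(\Delta\B)\,W_1\,.
\end{equation}
Consider the largest number $k$ of fields that occurs on either side.
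The kernel $c$ of $\Delta W$ with $k$ fields and $j$ factors of $M$
obeys
\begin{equation}
  \Big(\sum p\cdot\partial_p-\omega\Big)c=P,\qquad\omega=4-k-2j\,,
\end{equation}
where $P$ is a homogeneous polynomial of order $\omega$ in the
momenta, and is zero for $\omega<0$.  The Taylor expansion of the lhs
has no term of order $\omega$, so that $P=0$.  Then $c$ is homogeneous
and smooth at the origin, hence a polynomial.  Such a polynomial is
the leading term of $\Op_4$, $\N$, $\Op_2$, or the identity,
multiplied by a local function of the sources.  We remove it by a
change (\ref{change}) of degree $n$, which affects $\B$ only at higher
degrees.  Descending in $k$, we reach $\Delta W=0$ and $\Delta\B=0$ at
degree $n$.  The prescribed dependence on $z$ completes the induction.

\subsection{A particular solution}

We need one solution to start from.  We use the standard theorem that
the UV poles of Feynman graphs in $D=4-2\ep$, with arbitrary momenta
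entering the vertices, are removed by the local counterterms of
minimal subtraction (MS). \cite{BM,JO90} These assemble into
\begin{equation}
  \mathcal L=\frac12(\partial\phi_0)^2+\frac12M_0\phi_0^2
  +\frac{\lambda_0}{4!}\phi_0^4+\frac{g_0}{(4\pi)^2},\qquad
  \phi_0=\sqrt{Z_\phi(a)}\,e^{-z}\phi\,.
\end{equation}
Choosing the MS scale $\mu$ equal to the cutoff, we define
\begin{equation}
  e^{\bar W}=\lim_{\ep\to0}\exp\left(\frac12\int_ph(p)
  \frac{\delta^2}{\delta\phi(p)\delta\phi(-p)}\right)
  \exp\left(-\int d^Dx\Big(\mathcal L-\frac12(\partial\phi)^2\Big)\right).
  \label{MS-W}
\end{equation}
The limit exists because $h$ differs from $1/p^2$ by a function smooth
in coordinate space.  The kernels are local because $h$ is smooth at
$p=0$.  Since $\int_ph=2v_2$ and $\int_pp^2h=-\int_pK$ in this
regularization, the part of degree one is $W_1$.  The cutoff
dependence of $h$ gives the second order differential in $\mathcal D$,
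and the $\mu$ independence of $\mathcal L$ gives $\bar\B$.  Hence,
dimensional analysis yields (\ref{ERG}), where $\bar\B$ consists of
the RG functions of MS.

\section{Reduction of the mixing coefficients\label{sec-reduction}}

We now take any $\bar\B$ of the form (\ref{general}) with the leading
part (\ref{L}).  We first show that a change (\ref{change}) brings it
to (\ref{main-a}) together with
\begin{equation}
  \chi=\frac12M^2+\frac1{288}X^2+c_1MY+c_2XY+c_3Y^2\,,\label{quartic}
\end{equation}
where $c_1,c_2,c_3$ are constants.

We repeatedly use the following fact.  Let $\beta=3a^2+\cdots$ and
$\nu>0$.  The equation
\begin{equation}
  \beta(a)u'(a)+\left(\nu a+\mathrm O(a^2)\right)u(a)=R(a)\label{ode}
\end{equation}
has a power series solution if and only if $R(0)=0$, and the solution
is unique.  This is because the term $a^{n+1}$ of (\ref{ode}) gives
$(3n+\nu)u_n$ in terms of $u_0,\cdots,u_{n-1}$.

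\subsection{Sources of $\Op_4$, $\N$, and $\Op_2$}

The first step is that of \cite{tHooft77}.  Let
$\bar\beta=3a^2+b_2a^3+b_3a^4+\cdots$ and $\beta=3a^2+b_2a^3$.  In
\begin{equation}
  \beta A'=\bar\beta(A)\,,\label{eq-A}
\end{equation}
the coefficient $A_n$ first appears at order $a^{n+1}$, multiplied by
$3(n-2)$.  Thus $b_2$ cannot be changed, $A_2$ is arbitrary, and the
other $A_n$ are determined.  For the $\phi^4$ theory, $b_2=-17/3$.

Next, $\B z=a^2/12$ requires $\beta C'=\bar\gamma(A)-a^2/12$.  The rhs
is of order $a^3$, and we obtain a unique $C=\mathrm O(a^2)$.

Using (\ref{chain}), we find that $\B M=aM-Y/6$ is equivalent to
\begin{subequations}\label{eq-ZUV}
\begin{align}
  \beta Z'&=(\bar\gamma_m-a)Z\,,\\
  \beta U'+(\beta'-\bar\gamma_m)U&=\bar\delta_1A'\,,\\
  \beta V'+(2\beta'-\bar\gamma_m)V&=\bar\delta_2A'^2+\bar\delta_1A''
  +\frac16Z-\beta''U\,,
\end{align}
\end{subequations}
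where the barred functions are evaluated at $A(a)$.  The first
equation is regular at $a=0$, and determines $Z$.  The second is
(\ref{ode}) with $\nu=5$.  Its rhs is of order $a^2$, so that
$U(0)=0$ as required.  The third is (\ref{ode}) with $\nu=11$, and its
rhs at $a=0$ is $-\frac16+\frac16=0$.  This establishes the
truncation stated in \cite{Sonoda}.

\subsection{Source of the identity}

It remains to solve
\begin{equation}
  \B F+\chi=\bar\chi(\bar a;\bar M,\bar X,\bar Y)\,.\label{eq-F}
\end{equation}
Under $\B$, each of $M,X,Y$ goes into itself and $Y$.  Hence,
(\ref{eq-F}) is triangular if we order the six monomials by the power
of $Y$.  For the coefficient of each monomial we obtain an equation of
type (\ref{ode}), with
\begin{equation}
  \begin{array}{c|cccccc}
    &\ M^2\ &\ MX\ &\ X^2\ &\ MY\ &\ XY\ &\ Y^2\\ \hline
    \nu\ &2&7&12&13&18&24
  \end{array}
\end{equation}
Its rhs is a series already determined, minus the corresponding
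constant in $\chi$.  The condition $R(0)=0$ fixes that constant, and
the equation then fixes the coefficient in $F$.  By (\ref{L}), the
first three constants are $\frac12,0,\frac1{288}$.  We have thus
obtained (\ref{quartic}).

\subsection{Uniqueness}

The only choice we have made is $A_2$.  Now, the flow $e^{t\B}$ is
itself a change of type (\ref{change}).  It leaves $\B$ invariant, and
composing with it shifts $A_2$ by $3t$.  Hence, the solution for any
$A_2$ is the solution for $A_2=0$ composed with the flow.  We draw two
conclusions.
\begin{enumerate}
\item The constants $c_1,c_2,c_3$ do not depend on $A_2$.  Two vector
  fields with the leading part (\ref{L}) are related by a change of
  parameters if and only if they have the same $b_2,c_1,c_2,c_3$.
\item The only changes that preserve $\B$ are the flows $e^{t\B}$.  By
  Sec.~\ref{sec-W}, the mixing coefficients therefore determine all
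  the multiple products up to one parameter $t$.  For (\ref{MS-W}),
  this parameter is the logarithm of the ratio of $\mu$ to the cutoff.
\end{enumerate}

\subsection{Removing the mixing of four operators}

The term $c_3Y^2$ has degree four.  To extract it, we introduce a
linear functional $\Pi$ on the terms of degree four:
\begin{equation}
  \begin{array}{c|cccccc}
    &\ Y^2\ &\ aXY\ &\ aMY\ &\ a^2X^2\ &\ a^2MX\ &\ a^2M^2\\ \hline
    \Pi\ &1&-\frac13&\frac1{78}&\frac4{15}&-\frac{31}{2340}&\frac1{1170}
  \end{array}\label{Pi}
\end{equation}
Its kernel is spanned by the images of the five monomials of degree
three:
\begin{align}
  &L(XY)=18aXY+6Y^2,\qquad L(MY)=13aMY-\tfrac16Y^2,\nt\\
  &L(aX^2)=15a^2X^2+12aXY,\qquad L(aM^2)=5a^2M^2-\tfrac13aMY,\nt\\
  &L(aMX)=10a^2MX+6aMY-\tfrac16aXY\,.
\end{align}

Let us compute the invariants of the vector field (\ref{main}).  With
$\beta=3a^2-\frac{17}3a^3$, we have
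\begin{equation}
  \B X^2=12X(aX+Y)-34\,(a^2X^2+2aXY)\,.
\end{equation}
Adding $\frac5{68}c_3X^2$ to $g$ therefore cancels the last term of
(\ref{main-g}), and leaves $-\frac52c_3(a^2X^2+2aXY)$ in its place.
On this, $\Pi$ takes the value
$-\frac52c_3\left(\frac4{15}-\frac23\right)=c_3$.  Hence,
(\ref{main-g}) and (\ref{quartic}) have the same invariants, and they
are related by a change of parameters.  Note that this step is
possible only because $b_2\ne0$.

\section{Values of the invariants\label{sec-values}}

To evaluate the invariants, we need $\bar\B$ up to degree four in one
scheme.  For MS we quote \cite{Kleinert}
\begin{equation}
  \bar\beta=3a^2-\frac{17}3a^3+\left(\frac{145}8+12\zeta(3)\right)a^4+\cdots,
  \qquad\bar\gamma_m=a-\frac56a^2+\frac72a^3+\cdots\,.
\end{equation}
The rest is computed in the Appendices:
\begin{subequations}\label{MS}
\begin{align}
  \bar\delta_1&=-\frac16a^2+\frac{11}9a^3+\cdots\,,\\
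  \bar\delta_2&=-\frac16+\frac{19}{48}a
  -\left(\frac{343}{288}+\frac32\zeta(3)\right)a^2+\cdots\,,\\
  \bar\chi_3&=\frac1{12}aMX+\frac7{48}MY-\frac7{864}aX^2+\frac{11}{864}XY\,,\\
  \bar\chi_4&=\frac1{16}a^2M^2-\frac1{12}a^2MX-\frac7{12}aMY\nt\\
  &\quad+\frac{2653}{41472}a^2X^2-\frac{485}{20736}aXY
  +\frac{32\zeta(3)-49}{512}Y^2\,,
\end{align}
\end{subequations}
where $\bar\chi_n$ is the part of $\bar\chi$ of degree $n$.  The last
line comes from five loops.  To our knowledge, its $Y^2$ term and the
four-loop term of $\bar\delta_2$ have not been computed before.

We choose $A_2=0$.  Eq.~(\ref{eq-A}) gives
$A_3=b_3/3=\frac{145}{24}+4\zeta(3)$.  We write $\bar
M=M+M_2+M_3+\cdots$, where
\begin{equation}
  M_2=Z_1aM+U_1aX+V_0Y,\qquad M_3=Z_2a^2M+U_2a^2X+V_1aY\,.
\end{equation}
Expanding (\ref{eq-ZUV}), we obtain
\begin{align}
  &3Z_1=-\tfrac56,\qquad 8U_1=-\tfrac16,\qquad
  11V_0=\tfrac{19}{48}+\tfrac16Z_1-6U_1\,,\nt\\
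  &6Z_2=A_3+\tfrac72+\tfrac{29}6Z_1,\qquad
  11U_2=\tfrac{11}9+\tfrac{131}6U_1\,,\nt\\
  &14V_1=-\tfrac{343}{288}-\tfrac32\zeta(3)-A_3+\tfrac16Z_2-6U_2+34U_1
  +\tfrac{199}6V_0\,.
\end{align}
Hence,
\begin{align}
  &Z_1=-\frac5{18},\qquad U_1=-\frac1{48},\qquad V_0=\frac{205}{4752}\,,\nt\\
  &Z_2=\frac{1771}{1296}+\frac23\zeta(3),\qquad U_2=\frac{221}{3168},\qquad
  V_1=-\frac{573175}{1197504}-\frac{97}{252}\zeta(3)\,.
\end{align}

Let $F=f_1M^2+f_2MX+f_3X^2+\cdots$.  At degree three, the rhs of
(\ref{eq-F}) is $\bar\chi_3+MM_2$.  The terms $aM^2$, $aMX$, $aX^2$
give
\begin{equation}
  f_1=-\frac5{36},\qquad f_2=\frac1{112},\qquad f_3=-\frac7{10368}\,,
\end{equation}
and the terms $MY$, $XY$ give
\begin{equation}
  c_1=\frac7{48}+V_0+\frac{f_1}3-6f_2=\frac{247}{2772},\qquad
  c_2=\frac{11}{864}+\frac{f_2}6-12f_3=\frac5{224}\,.
\end{equation}
At degree four we apply $\Pi$ to (\ref{eq-F}), so that the cubic part
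of $F$ drops out:
\begin{align}
  c_3&=\Pi\Big[\bar\chi_4+\frac{A_3}{48}X(a^2X+2aY)+MM_3
  +M_2\Big(\frac12M_2+\frac1{12}aX+\frac7{48}Y\Big)\nt\\
  &\qquad\quad+17(f_2M+2f_3X)(a^2X+2aY)\Big]\nt\\
  &=\left(\frac{\zeta(3)}{16}-\frac{69341}{898560}\right)
  -\left(\frac{\zeta(3)}{30}+\frac{29}{576}\right)
  -\left(\frac{11\zeta(3)}{2520}+\frac{15289}{2594592}\right)\nt\\
  &\quad+\frac{6380629}{978531840}+\frac{5219}{471744}\,.
\end{align}
The sum is the value given in (\ref{values}).  This completes the
derivation of (\ref{main}).

Let us translate the result into the notation of \cite{Sonoda}, where
$\gamma_{ijk,l}$ gives the mixing of $[\Op_i(p)\Op_j(q)\Op_k(r)]$ with
$\Op_l$, and $l=0$ is the identity.  The only nonvanishing
coefficients for three or more operators are
\begin{subequations}
\begin{align}
  \gamma_{444,4}&=-\frac{34}{(4\pi)^4},\qquad
  \gamma_{442,0}=-\frac{247}{1386}\,\frac{p\cdot q}{(4\pi)^6}\,,\\
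  \gamma_{444,0}&=\frac1{(4\pi)^8}\left[\frac5{112}\left(p^2\,q\cdot r
  +q^2\,r\cdot p+r^2\,p\cdot q\right)
  -\frac{15}{17}c_3\left(p^4+q^4+r^4\right)\right].
\end{align}
\end{subequations}

\section{Short-distance logarithms to all orders\label{sec-logs}}

We bring the operators together by squeezing the sources,
$J^{(t)}(x)\equiv e^{y_Jt}J(e^tx)$.  Since $\mathcal S$ commutes with
$\B$, and $\mathcal D$ rescales the fields in the correlation
functions, (\ref{ERG}) integrates to
\begin{equation}
  \vvev{e^{W[J^{(t)}]}\phi(e^{-t}x_1)\cdots\phi(e^{-t}x_k)}
  =e^{kt}\vvev{e^{W[J_t]}\phi(x_1)\cdots\phi(x_k)},\qquad
  J_t\equiv e^{t\B}J\,.
\end{equation}
All the logarithms of the scale are therefore contained in $J_t$.

For (\ref{main}) we can compute $J_t$.  With $c\equiv17/9$, the
equations for $a$ and $z$ give
\begin{equation}
  \frac1{a_t}-\frac1a+c\ln\frac{a\,(1-ca_t)}{a_t\,(1-ca)}=-3t,\qquad
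  z_t=z-\frac1{68}\ln\frac{1-ca_t}{1-ca}\,.
\end{equation}
Differentiating $a_t(x)$, and setting $r\equiv\beta(a_t)/\beta(a)$, we
find
\begin{equation}
  Y_t=r^2Y,\qquad
  X_t=r\left(X+\frac{\beta'(a_t)-\beta'(a)}{\beta(a)}Y\right).
\end{equation}
The equation for $M$ is linear, with the homogeneous solution
$\Omega(a)\equiv\left(a/(1-ca)\right)^{1/3}$.  Hence,
\begin{align}
  M_t&=\Omega(a_t)\left[\frac M{\Omega(a)}-\frac Y{6\beta(a)^2}
  \int_a^{a_t}ds\,\frac{\beta(s)}{\Omega(s)}\right],\\
  g_t&=g+\int_0^tds\,\chi(a_s;M_s,X_s,Y_s)\,,
\end{align}
where $\chi$ is the rhs of (\ref{main-g}).  These formulas sum the
leading and all the subleading logarithms.  Since they give the flow
of a polynomial vector field, their expansions converge for small
enough $|a|$ at any fixed $t$.

Each application of $\B$ raises the degree by one or two.  Thus, when
$n$ operators merge into one, the power $t^j$ of the logarithm can
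occur only for
\begin{equation}
  \frac{n-1}2\le j\le n-1\,.
\end{equation}

\section{Other fixed-points\label{sec-other}}

The truncation is not special to the $\phi^4$ theory.  Suppose a
fixed-point has one marginal source $a$, with $\B a=ba^2+\cdots$ and
$b\ne0$, and a finite number of sources $J_i$ with $y_i>0$.  Suppose
also that $\B$ is local, respects the scale dimensions, and starts at
degree two.  Then a change of parameters makes $\B$ a polynomial.

To show this, we treat $a$ (and $z$, if present) as before, and then
take the values of $y_i$ in increasing order.  For a given value $y$,
there are finitely many monomials $\mathsf m_\alpha$ of dimension $y$
made of the $J$'s, their derivatives, and the derivatives of $a$.  Let
$d_\alpha$ be their degrees.  For $n>\max d_\alpha$, both the changes
of degree $n$,
\begin{equation}
  \delta J_i=\sum_\alpha C_{i\alpha}\,a^{n-d_\alpha}\mathsf m_\alpha
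  \qquad(y_i=y)\,,
\end{equation}
and the terms of degree $n+1$ in $\B J_i$ are labeled by matrices of
the same size.  The change does not affect lower degrees or lower
dimensions.  It shifts the terms of degree $n+1$ by $(nb+\Gamma)C$,
where $nb$ comes from $La^n$, and $\Gamma$ is a linear map independent
of $n$.  For large $n$ this is invertible, and we can remove those
terms one degree after another.

\section{Conclusions\label{sec-conclusions}}

We have reduced the infinitely many mixing coefficients at the
Gaussian fixed-point in $D=4$ to those of two and three operators, and
have computed them.  The ERG equation of \cite{Sonoda} is thereby
known exactly, and its solution is unique up to a choice of scale.  No
calculation beyond five loops can give a new invariant of the mixing.
The three-loop coefficient of the beta function, which is conventional
for a constant coupling, contributes to the invariant $c_3$ once the
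coupling depends on space.

Our results hold order by order in the sources.  We have not addressed
the convergence of $W$ or of the change of parameters (\ref{change}),
and the parts of the products free of logarithms must still be
computed for each $n$.  The argument also relies on there being only
one marginal coupling.  It would be interesting to classify the
invariants for several space dependent couplings, extending \cite{JP}.

\appendix

\section{List of the graphs\label{app-list}}

We use massless propagators in $D=4-2\ep$, treat $M$ as a vertex, and
omit the factor $(4\pi)^{-2}$ per loop.  Let $T$ be the pole part of a
graph whose subdivergences have been subtracted.  It is not affected
by a factor $1+\mathrm O(\ep)$ per loop.  A graph with $n$ vertices
and symmetry number $S$ adds $wT$ to $\mathcal L$, where $w=(-1)^n/S$.

The RG functions are given by the residues $T^{(1)}$ of the simple
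poles. \cite{tHooft73,JO90} A vacuum graph with $\ell$ loops
contributes $2\ell wT^{(1)}$ to $\bar\chi$.  For a graph with two
legs, we write $T^{(1)}=\tau\phi^2-\tau'\phi\,\partial^2\phi$ up to
total derivatives.  It contributes $4\ell w\tau$ to $\bar\B M$, and
$-2\ell w\tau'$ to $\bar\gamma$.

Tadpoles vanish.  For a one-particle irreducible graph with a cut
vertex, $T$ is a product of poles, and $T^{(1)}=0$.  The remaining
graphs with three or four vertices that we need for (\ref{MS}) are
listed in Table \ref{tab-graphs}.  The notation is as follows.
\begin{itemize}
\item $T_{n_1n_2\cdots}$ is a polygon whose sides consist of
  $n_1,n_2,\cdots$ propagators.
\item $T_{\rm tet}$ is the tetrahedron with double lines $12,34$ and
  single lines $13,14,23,24$.  $T'_{\rm tet}$ is the sum of the two
  graphs obtained by cutting a propagator $12$ or $13$.
\item $T_{MM}$ is the tetrahedron without the lines $12$, and with $M$
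  at the vertices $1,2$.
\item $T_M$ has double lines $12,23$, single lines $13,14,34$, and $M$
  at the vertex $4$.
\end{itemize}
We use the vector notation
\begin{equation}
  (\alpha_1,\alpha_2,\alpha_3)\equiv\alpha_1a^2X^2+\alpha_2aXY+\alpha_3Y^2,
  \qquad(\alpha_1,\alpha_2)\equiv(\alpha_1a^3X+\alpha_2a^2Y)\phi^2\,.
\end{equation}
The graphs with both legs at one vertex follow from the vacuum graphs
by $M\to\lambda\phi^2/2$.  They add $a\,\partial\bar\chi/\partial
M|_{M=0}$ to $\bar\B M$.  Including these, we obtain (\ref{MS}) from
the table and (\ref{L}).

\begin{table}[t]
\caption{Simple poles of the graphs.\label{tab-graphs}}
\begin{ruledtabular}
\begin{tabular}{lccl}
graph&$\ell$&$w$&$T^{(1)}$\\ \hline
$T_{311}$&3&$-1/12$&$-M(4aX+7Y)/24$\\
$T_{222}$&4&$-1/48$&$(7aX^2-11XY)/144$\\
$T_{3111}$&3&$1/12$&$-3a^2M^2/8$\\
$T_{MM}$&3&$1/8$&$a^2M^2/3$\\
$T_M$&4&$1/8$&$-M(a^2X+7aY)/12$\\
$T_{2222}$&5&$1/128$&$-(133,\,590,\,262)/3240$\\
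$T_{3131}$&5&$1/144$&$-(116,\,352,\,159)/2880$\\
$T_{\rm tet}$&5&$1/32$&$(1451,\,-14,\,1296\zeta(3)-1774)/6480$\\ \hline
$T_{122}$&3&$-1/8$&$(a^2X-aY)\phi^2/6$\\
$T_{1222}$&4&$1/16$&$(1/12,\ 9/16)$\\
$T_{2131}$&4&$1/24$&$(1/12,\ 131/192)$\\
$T'_{\rm tet}$&4&$1/8$&$(7/12,\ -13/16-3\zeta(3)/4)$
\end{tabular}
\end{ruledtabular}
\end{table}

The poles are at most triple.  In what follows we therefore drop
relative corrections of order $\ep^3$, and the equations for $T$ are
meant for the pole parts.

\section{Polygons\label{app-polygon}}

Let $y\equiv(k^2)^{-\ep}$.  We normalize the one-loop bubble to
$y/\ep$. \cite{CKT} The subtracted single, double, and triple lines
are then
\begin{equation}
  E_1=\frac1{k^2},\quad E_2=\frac{y-1}\ep,\quad
  E_3=k^2\,\frac{1-sy^2}{4\ep},\qquad
  s=\frac{1-2\ep}{(1-3\ep)(1-\frac32\ep)}\,.
\end{equation}
Let $e^{(n)}$ be the $n$-th derivative of a line with respect to
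$k^2$, without the integer power of $k^2$.  With $s'\equiv(1-2\ep)s$,
we find
\begin{equation}
  \begin{array}{c|ccc}
    &e^{(0)}&e^{(1)}&e^{(2)}\\ \hline
    E_1&1&-1&2\\
    E_2&(y-1)/\ep&-y&(1+\ep)y\\
    E_3&\ \sigma_0\equiv\frac{1-sy^2}{4\ep}\ &
    \ \sigma_1\equiv\frac{1-s'y^2}{4\ep}\ &\ \sigma_2\equiv\frac{s'y^2}2
  \end{array}
\end{equation}

A polygon is an integral over a single momentum $k$, where the side
$i$ carries $k+P_i$.  The subtracted lines are finite, so that the
poles come only from the logarithmically divergent term at large $k$.
They form a polynomial of some order $r$ in
$P_{ij}^2\equiv(P_i-P_j)^2$.  To find it, we may take the $P_i$
complex and null, so that $(k+P_i)^2=k^2+2k\cdot P_i$ and $P_i\cdot
P_j=-P_{ij}^2/2$.  We expand in $k\cdot P_i$, average over the
directions of $k$, and integrate over $k^2>1$.  This gives
\begin{equation}
  T=(-1)^r\frac{\rho_r}\ep\int_0^1dy\sum_{\sum_{i<j}n_{ij}=r}\
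  \prod_ie_i^{(n_i)}\prod_{i<j}\frac{(P_{ij}^2)^{n_{ij}}}{n_{ij}!},
  \qquad n_i\equiv\sum_{j\ne i}n_{ij}\,,\label{polygon}
\end{equation}
where $n_{ij}=n_{ji}\ge0$, $\rho_0=(1-2\ep)/(1-\ep)$, and
\begin{equation}
  \rho_1=\frac{\rho_0}{2-\ep}=\frac12\left(1-\frac\ep2-\frac54\ep^2\right),
  \qquad
  \rho_2=\frac{\rho_1}{3-\ep}=\frac16\left(1-\frac\ep6-\frac{47}{36}\ep^2\right).
\end{equation}

Let $p_i$ be the momenta entering the vertices, with $p_3$ opposite
the first side of a triangle.  Eq.~(\ref{polygon}) gives
\begin{subequations}
\begin{align}
  T_{311}&=\frac{(1-\frac34\ep)(p_1^2+p_2^2)-(1-\frac74\ep)p_3^2}{12\ep^2},
  \qquad T_{3111}=\frac{1-\frac94\ep}{6\ep^2}\,,\\
  T_{122}&=t_1(p_1^2+p_2^2)+t_2p_3^2,\qquad
  t_1\equiv\frac{2-\ep}{24\ep^2},\quad t_2\equiv-\frac1{6\ep}\,,\label{T122}\\
  T_{222}&=-\frac{1+\frac{11}6\ep}{144\ep^2}\sum_ip_i^4
  +\frac1{24\ep}\sum_{i<j}p_i^2p_j^2\,.
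\end{align}
\end{subequations}
To go to coordinate space, we substitute $p_{1,2}^2\to-aMX$ and
$p_3^2\to-2M(aX+Y)$ in $T_{311}$.  In $T_{222}$ we substitute
$p_i^4\to2X(aX+Y)$ and $p_i^2p_j^2\to aX^2$.

For a vacuum box, the $P_{ij}$ are the four vertex momenta
$p,p',\cdots$ and two channel momenta $q,q'$.  The substitutions are
\begin{align}
  &p^4\to(3,6,0),\quad p^2p'^2\to(1,0,0),\quad p^2q^2\to(2,2,0)\,,\nt\\
  &q^4\to(4,8,4),\quad q^2q'^2\to(2,0,-2)\,.
\end{align}
The last follows because the squares of the three channel momenta add
up to $\sum p_i^2$.  We obtain
\begin{align}
  T_{2222}&=\frac{\rho_2}\ep\left[\frac{(1+\ep)^2}{60\ep^2}(20,40,8)
  -\frac{1+\ep}{20\ep}(20,16,0)+\frac15(4,0,-2)\right]\nt\\
  &=\frac{(5,10,2)}{90\ep^3}+\frac{(-35,38,22)}{540\ep^2}
  -\frac{(133,590,262)}{3240\ep}\,,\\
  T_{3131}&=\frac{\rho_2}\ep\int_0^1dy\,\Big[\sigma_0^2(8,16,8)
  -\sigma_0\sigma_1(16,16,0)+\sigma_1^2(8,0,-2)\nt\\
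  &\qquad\qquad+\sigma_0\sigma_2(14,24,0)-\sigma_1\sigma_2(8,8,0)
  +\sigma_2^2(2,4,2)\Big]\nt\\
  &=\frac{(0,0,1)}{30\ep^3}+\frac{(2,0,-7)}{120\ep^2}
  -\frac{(116,352,159)}{2880\ep}\,.
\end{align}
Here the six integrals $240\ep^2\int_0^1dy\,\sigma_i\sigma_j$ are, in
the order written,
\[
  8-10\ep-\tfrac{33}4\ep^2,\ \ 8-6\ep-\tfrac{53}4\ep^2,\ \
  8-2\ep-\tfrac{25}4\ep^2,\ \ 4\ep-13\ep^2,\ \ 4\ep-\ep^2,\ \ 12\ep^2\,.
\]

For a graph with two legs and $n$ vertices, let $p$ be the momentum
entering a set of $j$ vertices.  We substitute
\begin{equation}
  p^2\to\begin{cases}
    j(n-j)a^{n-2}Y\phi^2-a^n\phi\,\partial^2\phi&\text{if the set has one leg,}\\
    -a^{n-j}\partial^2(a^j)\,\phi^2&\text{if it has none.}
  \end{cases}\label{legs}
\end{equation}
Omitting the terms $\phi\,\partial^2\phi$, we obtain
\begin{align}
  T_{1222}&=-\frac{\rho_1}{12\ep^3}\,(4\ep,\ 10+2\ep)\,,\\
  T_{2131}&=-\frac{\rho_1}\ep\int_0^1dy\left[y\sigma_0(0,6)-y\sigma_1(0,4)
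  +\frac{1-y}\ep\big(\sigma_0(2,2)-\sigma_1(2,0)\big)\right]\nt\\
  &=-\frac{\rho_1}{48\ep^3}
  \left(-4\ep-10\ep^2,\ 10+\ep-\tfrac{105}2\ep^2\right).
\end{align}

\section{The remaining graphs\label{app-moment}}

We compute these in coordinate space.  We use the propagator
$(x^2)^{-1+\ep}$ and the measure $\Gamma(1-\ep)\,d^Dx/\pi^{D/2}$.  Up
to a factor per loop, a graph with $2r$ derivatives in its counterterm
is $4^r$ times the integral so normalized.

The local distribution $T$ is fixed by its moments, i.e., by its
values on the polynomials of order $r$ in $x_{ij}^2\equiv(x_i-x_j)^2$.
Up to finite terms, a moment equals the integral of the polynomial
times the subtracted graph over a region $x_{ij}^2<1$, provided that
the other points can be integrated to infinity.  This is a form of
infrared rearrangement. \cite{Vlad,CKT} In all the cases below, the
integrand falls at least as $x^{-6}$ when one point or a close pair
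goes to infinity, and at least as $x^{-10}$ when both go
independently.  The last integral over $x_{ij}$ gives
$1/\left((1-\ep)\ell'\ep\right)$, where $\ell'$ is the number of loops
not replaced by counterterms.

The convolution of $(x^2)^{-\alpha}$ and $(x^2)^{-\alpha'}$ is
$I(\alpha,\alpha')(x^2)^{D/2-\alpha-\alpha'}$, where
\begin{equation}
  I(\alpha,\alpha')=\Gamma(1-\ep)\frac{\Gamma(\frac D2-\alpha)
  \Gamma(\frac D2-\alpha')\Gamma(\alpha+\alpha'-\frac D2)}
  {\Gamma(\alpha)\Gamma(\alpha')\Gamma(D-\alpha-\alpha')}\,.
\end{equation}
To our accuracy, we have
\begin{subequations}
\begin{align}
  I_j&\equiv I(2-j\ep,1-j'\ep)=\frac1{(j-1)\ep\,(1-j\ep)}
  \quad\text{for any }j'\,,\label{Ij}\\
  I_{2j}&\equiv I(2-2\ep,2-j\ep)=j\ep\,\big(1-(j+1)\ep\big)I_2I_j\,,\\
  \tilde I_j&\equiv I(3-j\ep,1-\ep)=-\frac1{(1-(j-1)\ep)(2-j\ep)}\,.
\end{align}
\end{subequations}
The pole of a double line is $1/\ep$.  The pole of the triangle with
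one double line is
\begin{equation}
  \kappa=\frac1{(1-\ep)\ep}\left(\frac{I_2}2-\frac1\ep\right)
  =-\frac{1-\ep}{2\ep^2}\,.
\end{equation}

\subsection{$T_{\rm tet}$, $T'_{\rm tet}$, and $T_{MM}$}

The tetrahedron has six inequivalent moments.  For each, we set the
distance in the first factor to one, and integrate over the other two
points.  We write the result as $(k_0+k_1+k_2)/\ep^2$, where $k_n$
collects the terms with $n$ loops replaced by counterterms.  The
moment is then
\begin{equation}
  m=\frac1{(1-\ep)\ep^3}\left(\frac{k_0}\ell+\frac{k_1}{\ell-1}
  +\frac{k_2}{\ell-2}\right).\label{moment}
\end{equation}
We find
\begin{equation}
  \begin{array}{cc|ccc}
    &&k_0&k_1&k_2\\ \hline
    {\rm a}&x_{12}^2x_{34}^2&6\zeta(3)\ep^2&0&0\\
    {\rm b}&x_{13}^2x_{24}^2&1+4\ep+12\ep^2&-2\ep I_2&1\\
    {\rm c}&x_{12}^2x_{13}^2&\frac12(1+5\ep+19\ep^2)&-\ep I_2&-\ep^2\kappa\\
    {\rm d}&x_{13}^2x_{14}^2&\ \frac32(1+3\ep+5\ep^2)\ &
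      \ -\ep(I_2+I_{22})\ &\ 1-\ep^2\kappa\\
    {\rm e}&x_{12}^4&1+3\ep+3\ep^2&-\ep I_{22}&-2\ep^2\kappa\\
    {\rm f}&x_{13}^4&2+5\ep+5\ep^2&-2\ep I_{22}&1-2\ep^2\kappa
  \end{array}
\end{equation}
where $\ep I_2=1+2\ep+4\ep^2$ and $\ep I_{22}=2+2\ep$.  The last two
columns come from contracting the double lines and triangles that the
numerator has not made convergent.  We now derive the first column.

Row a is the convergent two-loop integral, equal to $6\zeta(3)$.
\cite{CKT} In rows b, c, d, the numerator reduces one propagator to
$(x^2)^\ep$.  We may replace this by any factor that agrees with it on
the divergent configurations, since the error is $\ep$ times a
convergent integral.  In row b we replace $(x_{24}^2)^\ep$ by
$(x_{14}^2x_{23}^2)^\ep$, and obtain $I_2^2$.  In row c we replace
$(x_{13}^2)^\ep$ by $(x_{14}^2)^\ep$, and obtain $I_2I_3$.  In row d
we replace $(x_{14}^2)^\ep$ by $1$, and obtain $I_2I_{23}$.  Here the
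error still contains the pole of the double line $12$.  But its
residue is $I(2-2\ep,1-2\ep)-I(2-2\ep,1-\ep)$, which is of order
$\ep^2$ by (\ref{Ij}).

For rows e and f we use conformal covariance.  The unsubtracted
integrand is annihilated by $\sum_n\big(2x_{n\mu}x_n\cdot\partial_n
-x_n^2\partial_{n\mu}+8(1-\ep)x_{n\mu}\big)$.  We put $x_i=0$,
contract with $(x_k+x_l)_\mu$, and integrate by parts over $x_k,x_l$.
Denoting this integral by $\vev{\cdots}$, we have
$\vev{x_k+x_l}=x_j\vev1$ from the symmetry $i\leftrightarrow j$,
$k\leftrightarrow l$, and $\vev1\propto(x_j^2)^{-4+6\ep}$.  We obtain
\begin{equation}
  (1-3\ep)\vev{x_{ij}^2}=(1-5\ep)\vev{x_{ik}^2+x_{il}^2}
  +2\ep\vev{x_{kl}^2}\,.
\end{equation}
For $ij=12$ and $13$, this gives
\begin{equation}
  (1-3\ep)k_0^{\rm e}=2(1-5\ep)k_0^{\rm c}+2\ep k_0^{\rm a},\qquad
  (1-3\ep)k_0^{\rm f}=(1-5\ep)(k_0^{\rm c}+k_0^{\rm d})+2\ep k_0^{\rm b}\,.
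\end{equation}
The second equation needs row c with $x_{13}$ fixed instead of
$x_{12}$.  The moment, $k_1$, and $k_2$ are the same for both choices,
and hence so is $k_0$.

Let $T_{\rm tet}=(\alpha_1,\alpha_2,\alpha_3)$.  We apply the
corresponding operator $\alpha_1\partial_1^2\partial_2^2
+\alpha_2\partial_1^2\,\partial_2\cdot\partial_3
+\alpha_3\,\partial_1\cdot\partial_2\,\partial_3\cdot\partial_4$ to
the symmetric polynomials $\sum x_{ij}^4$, $\sum x_{ij}^2x_{ik}^2$,
$\sum x_{ij}^2x_{kl}^2$, which have $6,12,3$ terms.  Dividing by
$4^2$, and using (\ref{moment}) with $\ell=5$, we obtain
\begin{subequations}
\begin{align}
  \tfrac12D(D+2)\alpha_1&=2m_{\rm e}+4m_{\rm f}
  =\frac{5-22\ep+56\ep^2}{15\ep^3}\,,\\
  \tfrac32D^2\alpha_1-\tfrac12D(D-1)\alpha_2&=8m_{\rm c}+4m_{\rm d}
  =\frac{5-31\ep+107\ep^2}{15\ep^3}\,,\\
  \tfrac14D^2(2\alpha_1-\alpha_2)+\tfrac14D(D+2)\alpha_3
  &=m_{\rm a}+2m_{\rm b}=\frac{1-5\ep+(7+18\zeta(3))\ep^2}{15\ep^3}\,.
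\end{align}
\end{subequations}
The solution is
\begin{equation}
  T_{\rm tet}=\frac{(5,10,2)}{180\ep^3}+\frac{(-107,-106,22)}{1080\ep^2}
  +\frac{(1451,-14,1296\zeta(3)-1774)}{6480\ep}\,.
\end{equation}

Removing propagators between the two fixed points changes only $\ell$
in (\ref{moment}).  Thus, $T_{MM}$ is $m_{\rm e}$ at $\ell=3$, which
equals $(1-\ep)^2/(3\ep^3)$.  For a quadratic divergence, expanding
the Fourier transform gives
\begin{equation}
  T=\frac1{2-\ep}\sum_{i<j}p_i\cdot p_j\,m_{ij}\,,\label{quadratic}
\end{equation}
where $m_{ij}$ is the moment of $x_{ij}^2$.  With the legs at $i,j$,
(\ref{legs}) gives $p_i\cdot p_j\to-(1,4)$, $p_i\cdot
p_k\to\frac12(1,1)$, and $p_k\cdot p_l\to-(0,1)$.  Hence, with
$\ell=4$,
\begin{align}
  T'_{\rm tet}&=\frac{-(m_{\rm e}+m_{\rm f})(1,4)+(3m_{\rm c}+m_{\rm d})(1,1)
  -(m_{\rm a}+m_{\rm b})(0,1)}{2-\ep}\nt\\
  &=\frac{\left(-4\ep+20\ep^2,\ -10+36\ep-(56+18\zeta(3))\ep^2\right)}
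  {12(2-\ep)(1-\ep)\ep^3}\,.
\end{align}

\subsection{$T_M$}

We fix $x_{14}$, and integrate over $x_2$ and then $x_3$.  The
subtractions are for the two double lines and for the subgraph $123$,
whose pole is (\ref{T122}).  We obtain
\begin{subequations}
\begin{align}
  m_{14}&=\frac1{(1-\ep)\ep}\left[\frac{I_{22}\tilde I_4}4
  -\frac{2\tilde I_3}{3\ep}\right]=\frac{1-3\ep}{12\ep^2}\,,\\
  m_{12}&=\frac1{(1-\ep)\ep}\left[\frac{I_2I_4}4-\frac{I_3}{3\ep}
  +(2-\ep)(t_1+t_2)\right]=\frac{2-10\ep+15\ep^2}{24\ep^3}\,,\\
  m_{13}&=\frac1{(1-\ep)\ep}\left[\frac{I_{22}I_4}4-\frac{2I_3}{3\ep}
  +2(2-\ep)t_1\right]=\frac{2-4\ep+\ep^2}{12\ep^3}\,.
\end{align}
\end{subequations}
By symmetry, $m_{34}=m_{14}$ and $m_{23}=m_{12}$.  The invariance
under $x_2\to x_1+x_3-x_2$ gives $m_{24}=m_{12}+m_{14}-\frac12m_{13}$.
Hence,
\begin{equation}
  n_1\equiv2m_{14}+m_{24}=-\frac1{6\ep},\qquad
  n_2\equiv2m_{12}+m_{13}=\frac{2-7\ep+8\ep^2}{6\ep^3}\,.
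\end{equation}
Eliminating $p_4$ from (\ref{quadratic}), we find
\begin{equation}
  T_M=\frac M{2-\ep}\left[n_1a^2X+(2n_1-n_2)aY\right]
  =-M\left[\frac{a^2X}{12\ep}+\frac{2-6\ep+7\ep^2}{12\ep^3}\,aY\right].
\end{equation}

\section{Checks\label{app-checks}}

First, we compare with the known results for constant parameters.
Keeping the terms $\phi\,\partial^2\phi$ in (\ref{legs}), we find
$\tau'/a^n=-\frac1{12},\frac5{32},\frac5{32},-\frac{15}{32}$ for
$T_{122},T_{1222},T_{2131},T'_{\rm tet}$.  This gives
\begin{equation}
  \bar\gamma=\frac1{12}a^2-\frac1{16}a^3+\frac{65}{192}a^4+\cdots\,,
\end{equation}
in agreement with \cite{Kleinert}.  The term $a^2M^2/16$ of
$\bar\chi_4$ agrees with \cite{Kastening}.

Second, the residues $g^{(n)}$ of $\ep^{-n}$ in $g_0$ must satisfy
$2\ell g^{(n+1)}=\bar\B g^{(n)}$ at $\ell$ loops.  From the graphs
with up to three vertices, this predicts the five-loop terms
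\begin{equation}
  g^{(2)}=\frac{(-241,-174,38)}{69120},\qquad
  g^{(3)}=\frac{(90,180,52)}{69120}\,.
\end{equation}
All six numbers agree with
$\frac1{128}T_{2222}+\frac1{144}T_{3131}+\frac1{32}T_{\rm tet}$.

Third, the variation of $g_0$ under a special conformal transformation
must be finite. \cite{JO90,JO13} Let $\sigma$ be the local scale
factor, linear in $x$.  The covariance of $\lambda_0$ and $M_0$
requires that $X$, $Y$, $M$ shift by
$-2\,\partial\sigma\cdot\partial a$ times
\[
  1-3\ep+\bar\beta',\qquad\bar\beta-2\ep a,\qquad
  -\frac a{12}+\mathrm O(a^2)\,,
\]
respectively.  At $M=0$, the resulting variation of $g_0$ has the form
$-2\,\partial\sigma\cdot\partial a\,(\xi X+\eta Y)$, which is a total
derivative for $\eta=\xi'/2$.  Hence, $\eta-\xi'/2$ must be finite.
At order $a$, its simple pole receives $-247/6912$ from the five-loop
graphs and $+247/6912$ from the others.

The simple pole multiplying $Y^2$ is not constrained by these
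identities, although it is obtained from the same expansions as the
quantities we have checked.

\begin{thebibliography}{99}
\bibitem{Wilson} K.~G.~Wilson and J.~B.~Kogut, Phys. Rept.
  \textbf{12}, 75 (1974).
\bibitem{Cardy} J.~L.~Cardy, \emph{Scaling and renormalization in
  statistical physics} (Cambridge University Press, 1996).
\bibitem{Sonoda} H.~Sonoda, ``The Operator Algebra at the Gaussian
  Fixed-Point,'' arXiv:2009.04763.
\bibitem{PS} C.~Pagani and H.~Sonoda, ``Products of composite
  operators in the exact renormalization group formalism,'' PTEP
  \textbf{2018}, 023B02, arXiv:1707.09138.
\bibitem{tHooft77} G.~'t~Hooft, ``Can we make sense out of quantum
  chromodynamics?'' Subnucl. Ser. \textbf{15}, 943 (1979).
\bibitem{Boch} M.~Bochicchio, ``On the geometry of operator mixing in
  massless QCD-like theories,'' arXiv:2103.15527.
\bibitem{BB} M.~Becchetti and M.~Bochicchio, ``Operator mixing in
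  massless QCD-like theories and Poincar\'e-Dulac theorem,''
  arXiv:2103.16220.
\bibitem{JP} I.~Jack and C.~Poole, ``Scheme invariants in $\phi^4$
  theory in four dimensions,'' arXiv:1806.08598.
\bibitem{JO90} I.~Jack and H.~Osborn, Nucl. Phys. B \textbf{343}, 647
  (1990).
\bibitem{Osborn} H.~Osborn, Nucl. Phys. B \textbf{363}, 486 (1991).
\bibitem{Baume} F.~Baume, B.~Keren-Zur, R.~Rattazzi, and L.~Vitale,
  JHEP \textbf{08}, 152 (2014), arXiv:1401.5983.
\bibitem{JO13} I.~Jack and H.~Osborn, ``Constraints on RG Flow for
  Four Dimensional Quantum Field Theories,'' arXiv:1312.0428.
\bibitem{Reehorst} M.~Reehorst, ``An all-orders proof of gradient flow
  for multiscalar $\phi^4$ theory in four dimensions,''
  arXiv:2611.28206.
\bibitem{ST} A.~Schwimmer and S.~Theisen, ``Moduli Anomalies and Local
  Terms in the Operator Product Expansion,'' arXiv:1805.04202.
\bibitem{BDF} R.~Brunetti, M.~D\"utsch, and K.~Fredenhagen,
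  ``Perturbative algebraic quantum field theory and the
  renormalization groups,'' Adv. Theor. Math. Phys. \textbf{13}, 1541
  (2009).
\bibitem{BM} P.~Breitenlohner and D.~Maison, Commun. Math. Phys.
  \textbf{52}, 11, 39, 55 (1977).
\bibitem{Kleinert} H.~Kleinert, J.~Neu, V.~Schulte-Frohlinde,
  K.~G.~Chetyrkin, and S.~A.~Larin, Phys. Lett. B \textbf{272}, 39
  (1991); erratum \textbf{319}, 545 (1993).
\bibitem{tHooft73} G.~'t~Hooft, Nucl. Phys. B \textbf{61}, 455 (1973).
\bibitem{CKT} K.~G.~Chetyrkin, A.~L.~Kataev, and F.~V.~Tkachov, Nucl.
  Phys. B \textbf{174}, 345 (1980).
\bibitem{Vlad} A.~A.~Vladimirov, Theor. Math. Phys. \textbf{43}, 417
  (1980).
\bibitem{Kastening} B.~Kastening, ``Four-Loop Vacuum Energy Beta
  Function in O(N) Symmetric Scalar Theory,'' arXiv:hep-ph/9604311.
\end{thebibliography}

\end{document}
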